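\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Rad}{\mathcal R}
\newcommand{\Cas}{\mathcal C}
\newcommand{\Lap}{\widetilde\Delta}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fh}{\mathfrak h}

\title[Toeplitz commutators on pluriharmonic Bergman spaces]
{Finite rank commutators of analytic and co-analytic Toeplitz operators
on weighted pluriharmonic Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

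\begin{abstract}
On every standard weighted pluriharmonic Bergman space of the unit ball of
$\mathbb C^d$, we show that the commutator of an analytic and a co-analytic
Toeplitz operator with square integrable symbols has finite rank only when one
symbol is constant. We deduce that two Toeplitz operators with square
integrable pluriharmonic symbols commute exactly when a nontrivial linear
combination of the symbols is constant. This extends the theorem of Tian, Wang
and Zhao from the disk to all dimensions and all standard weights, and from
rank zero to finite rank. The proof shows that finite rank forces the symbols
to be smooth on a dense open part of the boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $\B$ be the open unit ball of $\mathbb C^d$, $d\geqslant1$, and let $\Sp$
be its boundary. Write $z\cdot\bar w=\sum_i z_i\bar w_i$ and
$\rho(z)=1-|z|^2$. Fix $\alpha>-1$, let $d\mu=c_\alpha\rho^\alpha\,dV$ be the
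weighted volume measure of total mass one on $\B$, and put
$$\nu=d+1+\alpha>d.$$
The inner product and norm of $L^2=L^2(\B,d\mu)$ are denoted by
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The analytic functions in $L^2$
form the weighted Bergman space $L_a^2$, and the pluriharmonic ones form the
weighted pluriharmonic Bergman space $L_h^2=L_a^2+\overline{L_a^2}$. For
$(d,\alpha)=(1,0)$ the latter is the harmonic Bergman space of the disk. The
reproducing kernels of the two spaces are
$$K_w(z)=(1-z\cdot\bar w)^{-\nu},\qquad R_w=K_w+\overline{K_w}-1,$$
and the orthogonal projections onto them are
$$P\psi(w)=\int_\B\psi\overline{K_w}\,d\mu,\qquad
Q\psi(w)=\int_\B\psi R_w\,d\mu .$$
These integrals also define $P\psi$ and $Q\psi$ for $\psi\in L^1=L^1(\B,d\mu)$.

The Toeplitz operator with symbol $u\in L^2$ is given by $T_up=Q(up)$. If
$u,v\in L^2$ and $p$ is a pluriharmonic polynomial, then
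$$[T_u,T_v]p=Q\big(uQ(vp)-vQ(up)\big)$$
is a well defined pluriharmonic function. We say that $T_u$ and $T_v$
\emph{commute} if all these functions vanish, and that $[T_u,T_v]$ has
\emph{finite rank} if they span a finite-dimensional space. For bounded
symbols these are the usual notions.

On the unweighted analytic Bergman space, two Toeplitz operators with bounded
pluriharmonic symbols $u,v$ commute if and only if
\begin{equation}\label{BH}
\begin{gathered}
u,v\text{ are both analytic, or both co-analytic,}\\
\text{or }1,u,v\text{ are linearly dependent.}
\end{gathered}
\end{equation}
This is due to Axler and \v Cu\v ckovi\'c \cite{AC} for the disk and to Zheng
\cite{Zh} for the ball, following work of Choe and Lee \cite{CL93}. On the
disk, Guo, Sun and Zheng \cite{GSZ} reached the same conclusion from finite
rank of the commutator.

Commutativity is rarer on $L_h^2$. For $(d,\alpha)=(1,0)$, Choe and Lee
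\cite{CL} showed that two analytic symbols give commuting operators only if
they are linearly dependent modulo constants. They asked whether $T_f$ and
$T_{\bar g}$ can commute for nonconstant $f,g\in L_a^2$, reduced the case of
general harmonic symbols to this question, and later answered it under a
noncyclicity assumption \cite{CL1}. Tian, Wang and Zhao \cite{TWZ} recently
proved that no such pair exists. A closing remark of \cite{TWZ} asserts,
without details, that the proof carries over to the standard weights on the
disk. Cui, Huang, Lu and Zu \cite{CHLZ} then classified the finite rank
commutators with \emph{bounded} harmonic symbols, showing in particular that
finite rank implies \eqref{BH}, and Cui and Huang \cite{CH} treated finite
sums of products. Both of these papers concern $(d,\alpha)=(1,0)$. On the ball,
Lee and Zhu \cite{LZ} settled commutativity for two analytic symbols, and Lee
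\cite{Lee} did so for a radial and a pluriharmonic symbol. We know of no answer
to the following question for $d\geqslant2$, even for rank zero and bounded
symbols.

\begin{ques}\label{Q}
Let $f,g\in L_a^2$. If $[T_f,T_{\bar g}]$ has finite rank on $L_h^2$, must $f$
or $g$ be constant?
\end{ques}

Our main theorem answers it in all cases.

\begin{thm}\label{thm:main}
Let $d\geqslant1$, $\alpha>-1$ and $f,g\in L_a^2$. Then $[T_f,T_{\bar g}]$ has
finite rank on $L_h^2$ if and only if $f$ or $g$ is constant.
\end{thm}

Already for $(d,\alpha)=(1,0)$, this strengthens the theorem of \cite{TWZ} and
removes the boundedness assumption from the corresponding case of \cite{CHLZ}.
It leads to a complete description of commuting pairs.

\begin{thm}\label{thm:commute}
Let $d\geqslant1$, $\alpha>-1$ and $u,v\in L_h^2$. Then $T_u$ and $T_v$
commute on $L_h^2$ if and only if $1,u,v$ are linearly dependent.
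\end{thm}

We also obtain the necessary condition of \cite{CHLZ} for every dimension and
standard weight not covered there.

\begin{thm}\label{thm:rank}
Let $(d,\alpha)\neq(1,0)$ and $u,v\in L_h^2$. If $d\geqslant2$, assume that
$u$ and $v$ are bounded. If $[T_u,T_v]$ has finite rank on $L_h^2$, then
\eqref{BH} holds.
\end{thm}

We do not determine which pairs of analytic symbols give a nonzero finite rank
commutator; for bounded symbols and $(d,\alpha)=(1,0)$ this is done in
\cite{CHLZ}.

The proof in \cite{TWZ} uses a positive quadratic form built from the moments
of area measure, and the proof in \cite{CHLZ} uses rational kernel identities
on the disk. The ball presents a further obstacle, found by Ahern and Rudin
\cite{AR}: for $d\geqslant3$ the invariant Laplacian can annihilate $f\bar g$
although neither factor is constant. An example in $L_a^2$ is
$f=z_1/(1-z_3)$, $g=z_2/(1-z_3)$. For this reason the analogue of Theorem
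\ref{thm:main} on the analytic Bergman space is false.

Our argument has three parts. We first show that finite rank makes $f$ and $g$
smooth up to a dense open subset of $\Sp$. Testing the commutator on
polynomials that peak there, we find that the invariant Laplacian annihilates
$f\bar g$. What then remains of the commutator is a product of small Hankel
operators, which we compute and show to have infinite rank.

Several ingredients have earlier sources. The splitting \eqref{split} below
comes from the block decomposition of Guo and Zheng \cite{GZ} and is also used
in \cite{CHLZ}. The invariant Laplacian enters the commuting problem on $L_a^2$
in \cite{CL93,Zh}, and Lemma \ref{casimir} is a form of the known fact that it
commutes with the Berezin transform (see \cite{AFR}). Lemma \ref{taylor} is a
pointwise estimate in the manner of Calder\'on and Zygmund \cite{CZ}. Lemma
\ref{elliptic} is an elementary substitute for the elliptic regularity of
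Toeplitz operators with smooth symbols \cite{BG}.

\section{Preliminaries}\label{S2}

Let $\Pol$ be the space of analytic polynomials, and let
$(x)_m=x(x+1)\cdots(x+m-1)$. Put $N=I-Q$, and let $P_0$ be the orthogonal
projection onto $\{f\in L_a^2:f(0)=0\}$. Thus
$Q\psi=P\psi+\overline{P_0\bar\psi}$ is an orthogonal sum for $\psi\in L^2$.
Set
$$\Rad=\sum_iz_i\partial_i,\qquad E=\Rad+\nu,\qquad
D=\sum_i\partial_i\bar\partial_i .$$
The monomials are orthogonal, with $\|z^\beta\|^2=\beta!/(\nu)_{|\beta|}$.
Hence
\begin{equation}\label{adj}
P(\bar z_if)=E^{-1}\partial_if\quad(f\in L_a^2),\qquad
\partial_i^*=z_iE,\qquad (z_i\partial_l)^*=z_l\partial_i,
\end{equation}
where the adjoints are taken on $\Pol$. For $y\in\Sp$ let
$\ell_y(z)=1-z\cdot\bar y$. On $\B$ we have
\begin{equation}\label{ell}
\tfrac12|z-y|^2\leqslant\operatorname{Re}\ell_y(z)\leqslant|\ell_y(z)|
\leqslant|z-y| .
\end{equation}
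The formula for $R_y$ still makes sense when $y\in\Sp$, and $\ell_y^LR_y$ is
bounded uniformly in $y$ if $L>\nu$. The letters $L$ and $M$ always denote
positive integers.

To a function $F=\sum_{j=1}^rf_j\bar g_j$ with $f_j,g_j\in L_a^2$ we attach
four sesquilinear forms on $\Pol$:
\begin{align*}
\fb_F(h,k)&=\sum_j\langle N(\bar g_jh),N(\bar f_jk)\rangle,&
\ft_F(h,k)&=\int_\B Fh\bar k\,d\mu,\\
\fw_F(h,k)&=\sum_j\langle P(\bar g_jh),P(\bar f_jk)\rangle,&
\fh_F(h,k)&=\sum_j\langle P_0(f_j\bar k),P_0(g_j\bar h)\rangle .
\end{align*}
They depend only on $F$, since $F$ determines $\sum_jf_j(z)\overline{g_j(w)}$.
The decomposition of $Q$ gives
\begin{equation}\label{split}
\fb_F=\ft_F-\fw_F-\fh_F .
\end{equation}
The rank of a form $\fa$ is the dimension of $\{\fa(h,\cdot):h\in\Pol\}$.

\begin{lem}\label{form}
Let $u=f_1+\bar g_1$ and $v=f_2+\bar g_2$ with $f_j,g_j\in L_a^2$, and put
$F=f_2\bar g_1-f_1\bar g_2$. If $[T_u,T_v]$ has finite rank, then so does
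$\fb_F$.
\end{lem}

\begin{proof}
We have $[T_u,T_v]p=Q\psi$ with $\psi=vN(up)-uN(vp)\in L^1$. The Taylor
coefficient of $w^\beta$ in $Q\psi(w)$ is a positive multiple of
$\int\psi\bar z^\beta d\mu$. Since $N(g_jk)=0$ for $k\in\Pol$, the equation
$[T_u,T_v]p=0$ therefore implies
\begin{equation}\label{weak}
\langle N(up),N(\bar f_2k)\rangle-\langle N(vp),N(\bar f_1k)\rangle=0,
\qquad k\in\Pol .
\end{equation}
For $p=h\in\Pol$ the left side is $\fb_F(h,k)$. So $\fb_F(h,\cdot)=0$ for all
$h$ in a subspace of finite codimension.
\end{proof}

The invariant Laplacian is $\Lap=\rho\,(D-\Rad\bar\Rad)$. It commutes with the
automorphisms of $\B$, and a function that it annihilates has its value at $0$
as its mean over each sphere centered at $0$; see \cite[Chapter 4]{Ru}. The
product rule gives, for real $s$ and smooth $\Phi$,
\begin{equation}\label{conj}
\Lap(\rho^s\Phi)=\rho^s\Big[s(s-d)\Phi
+\rho\big(D-(\Rad+s)(\bar\Rad+s)\big)\Phi\Big].
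\end{equation}
Taking $s=\nu$, we obtain
\begin{equation}\label{list}
\Lap(\rho^\nu h\bar k)=\rho^\nu\sum_A\varepsilon_A\,Ah\,\overline{Ak},
\qquad h,k\in\Pol .
\end{equation}
Here $A$ runs through the operators $\partial_i$ and $z_iE$ with
$\varepsilon_A=1$, the operators $z_i\partial_l$ and $E$ with
$\varepsilon_A=-1$, and the identity with $\varepsilon_A=\nu(\nu-d)$. By
\eqref{adj}, the map $A\mapsto A^*$ permutes this list and preserves
$\varepsilon_A$. For a sesquilinear form $\fa$ on $\Pol$, define
$$(\Cas\fa)(h,k)=\sum_A\varepsilon_A\,\fa(Ah,Ak).$$

\begin{lem}\label{casimir}
\textup{(a)} If $\Phi$ is a polynomial in $z,\bar z$, then
$\Cas\ft_\Phi=\ft_{\Lap\Phi}$ and $\Cas\fw_\Phi=\fw_{\Lap\Phi}$.

\textup{(b)} Let $F=\sum_{j=1}^rf_j\bar g_j$ with $f_j,g_j\in L_a^2$. If
$\Lap^2F=0$, then $\ft_F-\fw_F=c\,\Cas\fw_F$ with $c>0$. If $\Lap F=0$, then
$\ft_F=\fw_F$.
\end{lem}

\begin{proof}
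Let $e_\beta=z^\beta/\|z^\beta\|$. A form $\fa$ is determined by the formal
power series
$$\widehat\fa=\rho^\nu\sum_{\beta,\gamma}\fa(e_\beta,e_\gamma)\,
e_\gamma\overline{e_\beta}.$$
Replacing $\fa$ by $\fa(A^*\cdot,A^*\cdot)$ replaces
$e_\gamma\overline{e_\beta}$ by $Ae_\gamma\overline{Ae_\beta}$ in this sum.
Hence \eqref{list} gives $\widehat{\Cas\fa}=\Lap\widehat\fa$. We have
$K_w=\sum_\beta\overline{e_\beta(w)}e_\beta$ and
$P(\bar gK_w)=\overline{g(w)}K_w$ for $g\in L_a^2$. Therefore, as Taylor series,
$$\widehat{\fw_F}=F,\qquad
\widehat{\ft_F}(w)=\rho(w)^\nu\int_\B F|K_w|^2d\mu
=\int_\B F\circ\varphi_w\,d\mu,$$
where $\varphi_w$ is the involutive automorphism exchanging $0$ and $w$.

The second identity in (a) is now immediate. For the first, note that
$$\rho^{-d-1}\Lap=\sum_{i,l}\partial_i\,\rho^{-d}
(\delta_{il}-z_i\bar z_l)\,\bar\partial_l$$
is a real operator in divergence form. By \eqref{list} and Green's formula,
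$$\Cas\ft_\Phi(h,k)=c_\alpha\int_\B\Phi\,\Lap(\rho^\nu h\bar k)\,\rho^{-d-1}dV
=\ft_{\Lap\Phi}(h,k),$$
because the boundary terms on $|z|=t$ are $O((1-t)^{\nu-d})$.

For (b), let $U$ be the average of $F\circ\varphi_w$ over the unitary group.
The mean value property of $(\Lap F)\circ\varphi_w$ shows that $\Lap U$ is the
constant $\Lap F(w)$. Since $\Lap\log(1/\rho)=d$, the radial function
$U-d^{-1}\Lap F(w)\log(1/\rho)$ is annihilated by $\Lap$, and so it equals the
constant $F(w)$. Integration gives
$$\widehat{\ft_F}=F+c\,\Lap F,\qquad c=\frac1d\int_\B\log\frac1\rho\,d\mu>0,$$
which proves both statements.
\end{proof}

The next two lemmas supply test functions that vanish to high order at a
boundary point.

\begin{lem}\label{dense}
Let $\psi\in L^1$ and $y\in\Sp$. If $\int\psi\bar k\,d\mu=0$ for all
$k\in\ell_y^L\Pol$, then this holds for all $k\in\Pol$.
\end{lem}

\begin{proof}
The polynomials $(1-(z\cdot\bar y)^n)^Lk$ belong to $\ell_y^L\Pol$ and converge
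boundedly to $k$ on $\B$.
\end{proof}

\begin{lem}\label{nondeg}
Suppose that $\nu>r$ or $\nu\notin\mathbb Z$. Let $y\in\Sp$ and $L>\nu$, and
let $\phi\in\Pol$ be nonconstant, with at most $r$ nonzero homogeneous parts of
positive degree. Then there are homogeneous $p\in\Pol$ of arbitrarily high
degree such that
$$\int_\B\phi R_y\,\overline{\ell_y^Lp}\,d\mu\neq0.$$
\end{lem}

\begin{proof}
We may take $y=(1,0,\dots,0)$. By dominated convergence along the radius, the
integral is the value at $y$ of the polynomial
$Q(\phi\,\overline{\ell_y^Lp})$. This value is zero for constant $\phi$, so we
may assume that $\phi(y)=0$. Suppose that the conclusion fails.

Write $z=(z_1,z')$ and $\phi=\sum_\beta\phi_\beta(z_1)z'^\beta$; only $\beta=0$
occurs if $d=1$. Fix $\beta$, put
$x_n=Q(\phi\,\overline{z_1^nz'^\beta})(y)$, and let $c_n$ be the $n$-th Taylor
coefficient of $\phi_\beta(t)(1-t)^{-\nu}$. For $n>\deg\phi$,
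$$x_n=\sum_{m\geqslant0}\frac{(\nu)_m}{m!}
\langle\phi z_1^m,z_1^nz'^\beta\rangle
=\frac{n!\,\beta!}{(\nu)_{n+|\beta|}}\,c_n .$$
Since $n!\,c_n/(\nu)_n\to\phi_\beta(1)$ and $\phi_0(1)=0$, we have $x_n\to0$.
Our supposition, applied to $p=z_1^nz'^\beta$, says that the $L$-th differences
of $(x_n)$ vanish for large $n$. So $x_n$ is eventually a polynomial in $n$,
and hence eventually zero.

It follows that $\phi(z)(1-z_1)^{-\nu}$ is a polynomial. Choose $z\in\B$ with
$z_1\phi(z)\neq0$. Then $(1-tz_1)^\nu$ is rational in $t$, so $\nu$ is an
integer, and $t\mapsto\phi(tz)$ has a zero of order at least $\nu$ at $1/z_1$.
This nonzero polynomial has at most $r+1$ terms. By the Vandermonde determinant,
its nonzero roots have order at most $r$. Thus $\nu\leqslant r$, a
contradiction.
\end{proof}

We turn to the estimates behind boundary regularity.

\begin{lem}\label{taylor}
Let $L\geqslant2(\nu+M)$, $y\in\Sp$ and $\psi=\ell_y^L\psi_0$ with
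$\|\psi_0\|\leqslant1$. There is a polynomial $a$ in $z,\bar z$, of degree less
than $M$ and with coefficients bounded by $C$, such that
$$a(y)=-\int_\B\psi R_y\,d\mu,\qquad
\big\|(N\psi-a)e^{-\lambda|z-y|^2}\big\|\leqslant C\lambda^{-M/2}
\quad(\lambda>0).$$
The constant $C$ depends only on $d,\alpha,L,M$.
\end{lem}

\begin{proof}
Put
$$\Pi(w,z)=\sum_{m<M}\frac{(\nu)_m}{m!}
\frac{((w-y)\cdot\bar z)^m}{(1-y\cdot\bar z)^{\nu+m}},\qquad
p(w)=\int_\B\Pi(w,z)\psi(z)\,d\mu(z).$$
We use only the bound $|\psi|\leqslant|z-y|^L|\psi_0|$. By \eqref{ell}, the
polynomial $p$ has bounded coefficients.

Let $0<\delta\leqslant2$ and $B_\delta=\{w\in\B:|w-y|<\delta\}$. Split
$\psi=\psi'+\psi''$, where $\psi'$ is the restriction of $\psi$ to
$\{|z-y|^2<4\delta\}$. Then $\|P\psi'\|\leqslant C\delta^{L/2}\leqslant
C\delta^M$, and for $w\in B_\delta$,
$$\Big|\int_\B\Pi(w,z)\psi'(z)\,d\mu(z)\Big|
\leqslant C\sum_{m<M}\delta^m\delta^{L/2-\nu-m}\leqslant C\delta^M .$$
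If $w\in B_\delta$ and $|z-y|^2\geqslant4\delta$, then
$|(w-y)\cdot\bar z|\leqslant\frac12|1-y\cdot\bar z|$, and the binomial series
gives
$$|(1-w\cdot\bar z)^{-\nu}-\Pi(w,z)|\leqslant C\delta^M|z-y|^{-2(\nu+M)}.$$
Integrating this against $|\psi''|$ and adding the three estimates, we get
$\|P\psi-p\|_{L^2(B_\delta)}\leqslant C\delta^M$.

Let $p_1$ be the corresponding polynomial for $\bar\psi$, and set
$a=-p-\bar p_1+\int\psi\,d\mu$. Then $a(y)$ has the stated value. Since also
$\|\psi\|_{L^2(B_\delta)}\leqslant\delta^L$, we have
$\|N\psi-a\|_{L^2(B_\delta)}\leqslant C\delta^M$ for $\delta\leqslant2$, and
hence for all $\delta>0$. Finally,
\[
\big\|(N\psi-a)e^{-\lambda|z-y|^2}\big\|^2
=\int_0^\infty4\lambda\delta e^{-2\lambda\delta^2}
\|N\psi-a\|^2_{L^2(B_\delta)}\,d\delta\leqslant C\lambda^{-M}.\qedhere
\]
\end{proof}

\begin{lem}\label{elliptic}
Let $g_1,\dots,g_r\in L_a^2$ and $U\subset\Sp$. Suppose that for each $y\in U$
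there are polynomials $a_{ij}$ in $z,\bar z$ such that $a_{ij}(y)=\delta_{ij}$
and
\begin{equation}\label{hyp}
\Big|\sum_{j=1}^r\langle a_{ij}g_j,\,pe^{-\lambda\ell_y}\rangle\Big|
\leqslant C\|p\|_\infty\lambda^{-M/2}
\qquad(1\leqslant i\leqslant r,\ p\in\Pol,\ \lambda\geqslant1).
\end{equation}
Suppose also that $C$ and the degrees and coefficients of the $a_{ij}$ are
bounded independently of $y$. Then $\partial^\gamma g_j$ is bounded on
$\{ty:y\in U,\ \frac12\leqslant t<1\}$ whenever $\nu+|\gamma|<M/2$.
\end{lem}

\begin{proof}
For $p,q\in\Pol$ put $J_j(q,p)=\langle qg_j,pe^{-\lambda\ell_y}\rangle$. For an
integer $m\geqslant0$, call
$$\lambda^{-m}J_j\big((z-y)^\beta,(z-y)^\gamma\big)$$
a \emph{term of weight} $2m+|\beta|+|\gamma|$. We claim that each term is
$O(\lambda^{-M/2})$ for $\lambda\geqslant1$, uniformly in $y\in U$. By
\eqref{ell}, a term of weight $W$ is $O(\lambda^{-W/2})$, which settles
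$W\geqslant M$. We use downward induction on $W$ and, for fixed $W$, upward
induction on $|\beta|$. Let $p=(z-y)^\gamma$.

Suppose that $\beta=0$. Expand $a_{ij}-\delta_{ij}$ in powers of $z-y$ and
$\bar z-\bar y$; there is no constant term. Then \eqref{hyp} expresses
$\lambda^{-m}J_i(1,p)$, up to $O(\lambda^{-M/2})$, as a combination with
bounded coefficients of terms of weight greater than $W$.

Suppose that $\beta\neq0$, and write $(z-y)^\beta=(z_l-y_l)q$. By \eqref{adj},
$$\langle z_lqg_j,(E-1)H\rangle=\langle qg_j,\partial_lH\rangle$$
for entire $H$. Take $H=pe^{-\lambda\ell_y}$. Since $\Rad\ell_y=\ell_y-1$ and
$\partial_l\ell_y=-\bar y_l$, we obtain
$$J_j((z_l-y_l)q,p)=J_j(z_lq,\ell_yp)+\lambda^{-1}J_j(q,\partial_lp)
-\lambda^{-1}J_j(z_lq,(E-1)p).$$
Multiply by $\lambda^{-m}$, substitute $z_l=y_l+(z_l-y_l)$ on the right, and
expand in powers of $z-y$. The factor $\ell_y$ raises the order of vanishing at
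$y$ by one, while $\partial_l$ and $E-1$ lower it by at most one. So every
resulting term either has weight greater than $W$, or has weight $W$ and first
argument $q$, of degree $|\beta|-1$. The claim follows.

In particular, $|J_j(1,z^\gamma)|\leqslant C(1+\lambda)^{-M/2}$ for all
$\lambda>0$. Differentiating the reproducing formula gives
\begin{align*}
\partial^\gamma g_j(ty)
&=(\nu)_{|\gamma|}\int_\B
\frac{g_j(z)\bar z^\gamma\,d\mu(z)}{(1-t\,y\cdot\bar z)^{\nu+|\gamma|}}\\
&=\frac{t^{-\nu-|\gamma|}}{\Gamma(\nu)}\int_0^\infty
\lambda^{\nu+|\gamma|-1}e^{-\lambda(1-t)/t}J_j(1,z^\gamma)\,d\lambda,
\end{align*}
and this is bounded when $\nu+|\gamma|<M/2$.
\end{proof}

For a relatively open set $\Omega\subset\Sp$, let $C^\infty(\B\cup\Omega)$
consist of the smooth functions on $\B$ all of whose derivatives extend
continuously to $\B\cup\Omega$.

\begin{lem}\label{order}
Let $\Omega\neq\emptyset$, and let $\Phi=\sum_{i=1}^ma_i\bar b_i\not\equiv0$,
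where $a_i,b_i\in C^\infty(\B\cup\Omega)$ are analytic on $\B$. Then
$\Phi=\rho^\sigma G$ for some integer $\sigma\geqslant0$ and some
$G\in C^\infty(\B\cup\Omega)$ that does not vanish identically on $\Omega$.
\end{lem}

\begin{proof}
Otherwise, repeated division by $\rho$ shows that all derivatives of $\Phi$
vanish on $\Omega$. As $\Phi$ is real analytic, there is $y\in\Omega$ such that
$\Phi(\tau y)\not\equiv0$ on the disk $|\tau|<1$. Restrict to this disk and take
a shortest representation $\sum_i a_i(\tau)\overline{b_i(\tau)}$. Its factors
are linear combinations of the original ones, the $a_i$ are linearly
independent, and $b_1\not\equiv0$. In particular, the Wronskian $W$ of the
$a_i$ is not identically zero. On an arc around $\tau=1$ we have
$\sum_ia_i^{(n)}\bar b_i=0$ for all $n\geqslant0$, so $Wb_1=0$ on that arc.
Hence $Wb_1\equiv0$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:commute} and
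\ref{thm:rank}}\label{S3}

All three theorems rest on the following statement.

\begin{prop}\label{key}
Let $F=\sum_{j=1}^rf_j\bar g_j$ with $f_j,g_j\in L_a^2$, and suppose that
$\nu>r$ or $\nu\notin\mathbb Z$. If $\fb_F$ has finite rank, then $\Lap F=0$.
\end{prop}

\begin{proof}
Subtracting constants from $f_j$ and $g_j$ changes neither $\fb_F$ nor
$\Lap F$. So we may assume that $f_j(0)=g_j(0)=0$ and $F\neq0$. After passing
to a shortest representation, both families $(f_j)$ and $(g_j)$ are linearly
independent. Choose the $f_j$ to be a basis of their span adapted to the order
of vanishing at $0$. Then their lowest nonzero homogeneous parts $\phi_j$ are
linearly independent. Let $m_j=\deg\phi_j\geqslant1$.

Let $\kappa$ be the rank of $\fb_F$. Since
$\fb_F(h,k)=\int\sum_jf_jN(\bar g_jh)\,\bar k\,d\mu$, the space
$\{\fb_F(h,\cdot):h\in\Pol\}$ has a basis of the form
$k\mapsto\int\psi_i\bar k\,d\mu$ with $\psi_1,\dots,\psi_\kappa\in L^1$. Let
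$L>\nu$, and let $\Omega_1$ be the set of $y\in\Sp$ for which the $r+\kappa$
conjugate linear functionals
\begin{equation}\label{functionals}
k\mapsto\int_\B f_jR_y\bar k\,d\mu,\qquad k\mapsto\int_\B\psi_i\bar k\,d\mu
\end{equation}
are linearly independent on $\ell_y^L\Pol$. By Lemma \ref{dense}, $\Omega_1$
does not depend on $L>\nu$. It is open, because for fixed $p\in\Pol$ the values
of \eqref{functionals} at $k=\ell_y^Lp$ are continuous in $y$.

\medskip
\textbf{Step 1. The set $\Omega_1$ is dense in $\Sp$.}
Fix $\zeta\in\Sp$ and put
$$\Lambda(f,p)=\int_\B fR_\zeta\,\overline{\ell_\zeta^Lp}\,d\mu .$$
Choose homogeneous $q_1,\dots,q_\kappa\in\Pol$, of degrees at most some $n_0$,
with $\det(\int\psi_i\bar q_l\,d\mu)\neq0$. By Lemma \ref{nondeg}, no nontrivial
combination of the $\Lambda(\phi_j,\cdot)$ vanishes on all homogeneous
polynomials of degree greater than $n_0$. So there are such polynomials
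$p_1,\dots,p_r$ with $\det(\Lambda(\phi_j,p_l))\neq0$.

Let $y=\tau\zeta$ with $|\tau|=1$, and let $p$ be homogeneous. By rotation
invariance of $\mu$, the values of \eqref{functionals} at $k=\ell_y^Lp$ are
$$\tau^{m_j-\deg p}\,\Lambda\big(\tau^{-m_j}f_j(\tau\,\cdot),p\big)
\qquad\text{and}\qquad
\int_\B\psi_i\,(1-\tau\,\zeta\cdot\bar z)^L\,\bar p\,d\mu .$$
The function $\tau\mapsto\Lambda(\tau^{-m_j}f_j(\tau\,\cdot),p)$ belongs to the
disk algebra and equals $\Lambda(\phi_j,p)$ at $\tau=0$.

Form the square matrix of these values, with rows indexed by the $f_j$ and
$\psi_i$ and columns indexed by the $p_l$ and $q_l$. Multiply the row of $f_j$
by $\tau^{n_0-m_j}$ and the column of $p_l$ by $\tau^{\deg p_l-n_0}$. All
entries then belong to the disk algebra, and at $\tau=0$ the matrix is
$$\begin{pmatrix}\big(\Lambda(\phi_j,p_l)\big)&*\\[2pt]
0&\big(\int\psi_i\bar q_l\,d\mu\big)\end{pmatrix}.$$
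(If $\kappa=0$, only the upper left block is present.) The determinant is thus
a nonzero element of the disk algebra, and it cannot vanish on an arc. Hence
$\zeta$ lies in the closure of $\Omega_1$.

\medskip
\textbf{Step 2. Boundary regularity.}
Fix $y_0\in\Omega_1$ and $M$, and take $L\geqslant2(\nu+M)$. By inverting a
matrix that depends continuously on $y$, we find for all $y$ in a neighborhood
$U$ of $y_0$ polynomials $k_1,\dots,k_r\in\ell_y^L\Pol$ such that
$$\int_\B f_jR_y\bar k_i\,d\mu=-\delta_{ij},\qquad
\int_\B\psi_l\bar k_i\,d\mu=0\quad(1\leqslant l\leqslant\kappa),$$
and such that $k_i/\ell_y^L$ is bounded on $\B$ uniformly in $y$. The second
condition gives $\fb_F(h,k_i)=0$ for $h\in\Pol$, that is,
\begin{equation}\label{system}
\sum_{j=1}^r\int_\B g_j\,N(\bar f_jk_i)\,\bar h\,d\mu=0 .
\end{equation}
By uniform approximation, \eqref{system} holds for all entire $h$.

Let $a_{ij}$ be the polynomial that Lemma \ref{taylor} attaches to
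$\bar f_jk_i$. As $R_y$ is real, $a_{ij}(y)=\delta_{ij}$. Put
$h=pe^{-\lambda\ell_y}$ in \eqref{system}. By \eqref{ell},
\begin{align*}
\Big|\sum_j\langle a_{ij}g_j,pe^{-\lambda\ell_y}\rangle\Big|
&\leqslant\|p\|_\infty\sum_j\|g_j\|\,
\big\|(N(\bar f_jk_i)-a_{ij})e^{-\lambda|z-y|^2/2}\big\|\\
&\leqslant C\|p\|_\infty\lambda^{-M/2}
\end{align*}
uniformly in $y\in U$. Since $y_0$ and $M$ are arbitrary, Lemma \ref{elliptic}
shows that every derivative of $g_j$ is bounded near every point of $\Omega_1$.
Thus $g_j\in C^\infty(\B\cup\Omega_1)$.

The form $\fb_{\bar F}(h,k)=\overline{\fb_F(k,h)}$ also has finite rank, so the
same argument applies with the two families exchanged. Consequently there is a
dense open set $\Omega\subset\Sp$ such that all $f_j$ and $g_j$ belong to
$C^\infty(\B\cup\Omega)$.

\medskip
\textbf{Step 3. Localization.}
Fix $y\in\Omega$ and put
$$h_n(z)=(z\cdot\bar y)^n\Big(\frac{1+z\cdot\bar y}2\Big)^n .$$
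In this step $A$ and $A'$ denote arbitrary differential operators in
$\partial_1,\dots,\partial_d$ with coefficients in $\Pol$, and $|A|$ is the
order of $A$. Since $|1+z\cdot\bar y|^2/4\leqslant1-|z-y|^2/4$, we have
\begin{equation}\label{packet}
|Ah_n(z)|\leqslant C_An^{|A|}e^{-n|z-y|^2/8},\qquad z\in\B.
\end{equation}
Moreover, $Ah_n$ vanishes to order at least $n-|A|$ at the origin. Write
$\fa=O_M$ if
$$\fa(Ah_n,A'h_n)=O(n^{|A|+|A'|-M})\qquad\text{for all }A,A'.$$
Then $\fa=O_M$ implies $\Cas\fa=O_{M-2}$. It follows from \eqref{packet} and the
Cauchy--Schwarz inequality that, for $a,b\in L_a^2$,
\begin{equation}\label{small}
\ft_{a\bar b},\ \fw_{a\bar b},\ \fh_{a\bar b}=O_M
\qquad\text{if $a$ or $b$ belongs to }|z-y|^{2M}L^2 .
\end{equation}

Let $f_j^\circ$ and $g_j^\circ$ be the Taylor polynomials of degree $4M+4$ of
$f_j$ and $g_j$ at $y$, and put $F^\circ=\sum_jf_j^\circ\overline{g_j^\circ}$.
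By \eqref{small}, replacing $F$ by $F^\circ$ changes each of $\ft_F$, $\fw_F$
and $\fh_F$ by $O_M$. Since $P_0(f_j^\circ\,\overline{A'h_n})=0$ for large $n$,
we get $\fh_F=O_M$.

We also have $\fb_F=O_M$. Indeed, take $L\geqslant2(\nu+2M)$. By Lemma
\ref{dense} there are $k_1,\dots,k_\kappa\in\ell_y^L\Pol$ with
$\int\psi_i\bar k_l\,d\mu=\delta_{il}$, and then
$$\fb_F(Ah_n,A'h_n)=\sum_{i=1}^\kappa\fb_F(Ah_n,k_i)
\int_\B\psi_i\,\overline{A'h_n}\,d\mu .$$
The integrals are $O(n^{|A'|})$. In
$$\fb_F(Ah_n,k_i)=\sum_j\int_\B Ah_n\,\overline{g_jN(\bar f_jk_i)}\,d\mu,$$
replace $N(\bar f_jk_i)$ by the polynomial of Lemma \ref{taylor}, applied with
$2M$ in place of $M$, and then replace $g_j$ by $g_j^\circ$. By \eqref{packet}
the error is $O(n^{|A|-M})$. What remains is the integral of $Ah_n$ against a
fixed polynomial in $z,\bar z$, which is zero for large $n$.

By \eqref{split}, $\ft_F-\fw_F=O_M$ for every $M$. Hence
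\begin{equation}\label{negligible}
\big(\Cas^m(\ft_F-\fw_F)\big)(h_n,h_n)=O(n^{-M})
\qquad\text{for all }m\geqslant0\text{ and all }M .
\end{equation}

\medskip
\textbf{Step 4. The leading term.}
Suppose that $m\in\{1,2\}$ and $\Lap^mF=\rho^\sigma G$, where
$\sigma\geqslant1$ is an integer and $G\in C^\infty(\B\cup\Omega)$. Put
$s_n=\langle E^{-\sigma}h_n,h_n\rangle$. We show that
\begin{equation}\label{limits}
\frac{(\Cas^m\ft_F)(h_n,h_n)}{s_n}\to(\nu-d)_\sigma G(y),\qquad
\frac{(\Cas^m\fw_F)(h_n,h_n)}{s_n}\to(\nu-\sigma)_\sigma G(y).
\end{equation}

The homogeneous parts of $h_n$ have degrees between $n$ and $2n$. Also, the
inequality $|h_n(w)|\leqslant\|h_n\|\rho(w)^{-\nu/2}$ at $w=(1-1/n)y$ gives
$\|h_n\|\geqslant cn^{-\nu/2}$. Thus
\begin{equation}\label{sn}
s_n\asymp n^{-\sigma}\|h_n\|^2\geqslant cn^{-\sigma-\nu}.
\end{equation}
Choose $M>\sigma+\nu+4$, and let $G^\circ$ be the Taylor polynomial of degree
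$4M$ of $G$ at $y$. The polynomial $\Lap^mF^\circ-\rho^\sigma G^\circ$ vanishes
to order at least $4M$ at $y$. It is therefore a sum of products $a\bar b$ of
the kind allowed in \eqref{small}. Lemma \ref{casimir}(a) now gives
$$\Cas^m\ft_F=\ft_{\rho^\sigma G^\circ}+O_{M-4},\qquad
\Cas^m\fw_F=\fw_{\rho^\sigma G^\circ}+O_{M-4}.$$
By \eqref{sn} the errors do not affect \eqref{limits}. By linearity it remains
to consider, for $a,b\in\Pol$, the quantities
\begin{equation}\label{ab}
\begin{aligned}
\ft_{\rho^\sigma a\bar b}(h_n,h_n)&=\ft_{\rho^\sigma}(ah_n,bh_n),\\
\fw_{\rho^\sigma a\bar b}(h_n,h_n)
&=\fw_{\rho^\sigma}\big(P(\bar bh_n),P(\bar ah_n)\big).
\end{aligned}
\end{equation}

The forms $\ft_{\rho^\sigma}$ and $\fw_{\rho^\sigma}$ are diagonal in the basis
$(e_\beta)$. Their entries in degree $i\geqslant\sigma$ are, respectively,
$$\frac{(\nu-d)_\sigma}{(\nu+i)_\sigma}\qquad\text{and}\qquad
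\frac{(\nu-\sigma)_i}{(\nu)_i}=\frac{(\nu-\sigma)_\sigma}{(\nu-\sigma+i)_\sigma}.$$
The first is a quotient of beta integrals, and the second is read off from
$\widehat{\fw_{\rho^\sigma}}=\rho^\sigma$.

Since $\|h_n\|\geqslant cn^{-\nu/2}$ and $h_n$ is exponentially small outside
each neighborhood of $y$, we have $\|(a-a(y))h_n\|=o(\|h_n\|)$. Hence also
$\|P(\bar ah_n)-\overline{a(y)}h_n\|=o(\|h_n\|)$, and likewise for $b$. All the
vectors on the right of \eqref{ab} involve only degrees at least $n-O(1)$, where
both forms have norm $O(n^{-\sigma})$. The quantities in \eqref{ab} are
therefore
$$(\nu-d)_\sigma\,a(y)\overline{b(y)}\,s_n+o(s_n)\qquad\text{and}\qquad
(\nu-\sigma)_\sigma\,a(y)\overline{b(y)}\,s_n+o(s_n).$$
This proves \eqref{limits}.

\medskip
\textbf{Step 5. Conclusion.}
Let $m\in\{1,2\}$ and suppose that $\Lap^mF\not\equiv0$. This function has the
form required in Lemma \ref{order}, and it vanishes on $\Omega$. So
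$\Lap^mF=\rho^\sigma G$ with $\sigma\geqslant1$ and $G(y)\neq0$ for some
$y\in\Omega$. At this point $y$, the relations \eqref{negligible},
\eqref{limits} and \eqref{sn} give
$$(\nu-d)_\sigma=(\nu-\sigma)_\sigma .$$
This forces $\sigma=d$. Indeed, if $\sigma<d$, then
$0<(\nu-d)_\sigma<(\nu-\sigma)_\sigma$. If $\sigma>d$, then
$$\frac{|(\nu-\sigma)_\sigma|}{(\nu-d)_\sigma}
=\prod_{i=1}^{\sigma-d}\frac{|\nu-d-i|}{\nu-1+i}<1,$$
because $\nu>d\geqslant1$.

Now assume that $\Lap F\not\equiv0$. The case $m=1$ gives $\Lap F=\rho^dG$ with
$G(y)\neq0$ for some $y\in\Omega$. By \eqref{conj} with $s=d$, the function
$\Lap^2F$ is divisible by $\rho^{d+1}$ in $C^\infty(\B\cup\Omega)$. The case
$m=2$ then shows that $\Lap^2F\equiv0$. By Lemma \ref{casimir}(b),
$\ft_F-\fw_F=c\,\Cas\fw_F$ with $c>0$, and so \eqref{limits} yields
$$\frac{(\ft_F-\fw_F)(h_n,h_n)}{s_n}\to c\,(\nu-d)_d\,G(y)\neq0 .$$
This contradicts \eqref{negligible} and \eqref{sn}. Hence $\Lap F=0$.
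\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A constant symbol makes the commutator zero. Conversely, suppose that
$[T_f,T_{\bar g}]$ has finite rank and that neither symbol is constant. We may
assume that $f(0)=g(0)=0$. Put $F=f\bar g$. By Lemma \ref{form}, $\fb_F$ has
finite rank. Since $\nu>1$, Proposition \ref{key} gives $\Lap F=0$. By Lemma
\ref{casimir}(b) and \eqref{split}, the form $\fh_F=-\fb_F$ has finite rank.

Let $f_{[m]}$ and $g_{[n]}$ be the homogeneous parts of $f$ and $g$. Comparing
bidegrees in $DF=\Rad\bar\Rad F$, we find
$D(f_{[m+1]}\overline{g_{[n+1]}})=mn\,f_{[m]}\overline{g_{[n]}}$. Iterating and
polarizing, we obtain
\begin{equation}\label{iterate}
\sum_{|\beta|=i}\frac{i!}{\beta!}\,\partial^\beta f_{[m+i]}(z)\,
\overline{\partial^\beta g_{[n+i]}(w)}
=(m)_i(n)_i\,f_{[m]}(z)\overline{g_{[n]}(w)} .
\end{equation}
Some product $f_{[m]}\overline{g_{[n]}}$ with $m,n\geqslant1$ is nonzero. So
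\eqref{iterate} shows that there is $m_0\geqslant1$ such that $f_{[m]}\neq0$ and
$g_{[m]}\neq0$ for all $m\geqslant m_0$.

If $k\in\Pol$ is homogeneous of degree $m$ and $|\beta|=i$, then \eqref{adj}
gives
$\langle f,z^\beta k\rangle=\langle\partial^\beta f_{[m+i]},k\rangle/(m+\nu)_i$,
and similarly for $g$. Parseval's identity and \eqref{iterate} now yield
\begin{align*}
\fh_F(g_{[n]},f_{[m]})
&=\sum_{i=1}^\infty\sum_{|\beta|=i}\frac{(\nu)_i}{\beta!}
\langle f,z^\beta f_{[m]}\rangle\overline{\langle g,z^\beta g_{[n]}\rangle}\\
&=\theta(m,n)\,\|f_{[m]}\|^2\|g_{[n]}\|^2,
\end{align*}
where
$$\theta(m,n)=\sum_{i=1}^\infty\frac{(\nu)_i}{i!}\,
\frac{(m)_i}{(m+\nu)_i}\,\frac{(n)_i}{(n+\nu)_i}.$$
The terms of this series are $O(i^{-\nu-1})$. Thus $\theta$ is the Gram matrix,
in a weighted $\ell^2$ space, of the sequences
$\big((m)_i/(m+\nu)_i\big)_{i\geqslant1}$, $m\geqslant1$. Up to positive
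factors, these are the full moment sequences of the linearly independent
functions $t^m(1-t)^{\nu-1}$ on $[0,1]$, so they are linearly independent.
Every matrix $(\theta(m,n))_{m_0\leqslant m,n\leqslant m_1}$ is therefore
invertible. Hence $\fh_F$ has infinite rank, a contradiction.
\end{proof}

The next proof reduces general symbols to an analytic and a co-analytic one, as
Choe and Lee \cite{CL} did on the disk. We include the step concerning two
analytic functions (compare \cite{CL,LZ}), since it is needed here for all
weights and for unbounded symbols.

\begin{proof}[Proof of Theorem \ref{thm:commute}]
The commutator is bilinear and alternating in $(u,v)$, and it vanishes when one
symbol is constant. This proves sufficiency. For necessity, subtract constants
and write $u=f_1+\bar g_1$ and $v=f_2+\bar g_2$, where $f_j,g_j\in L_a^2$ vanish
at $0$.

We first show that $f_1$ and $f_2$ are linearly dependent. Take $p=\bar z_i$ in
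\eqref{weak}. We have $N(\bar g_j\bar z_i)=0$. Also
$Q(f_j\bar z_i)=E^{-1}\partial_if_j$, by \eqref{adj} and $f_j(0)=0$. So the
integrable analytic function
$f_1E^{-1}\partial_if_2-f_2E^{-1}\partial_if_1$ is orthogonal to $\Pol$, and
$$f_1E^{-1}\partial_if_2=f_2E^{-1}\partial_if_1,\qquad1\leqslant i\leqslant d.$$
Suppose that $f_1,f_2$ are independent. After an invertible linear change of the
pair, their lowest homogeneous parts $\phi_1,\phi_2$ are independent, of degrees
$m_1,m_2\geqslant1$. The terms of lowest degree give
$$\frac{\phi_1\,\partial_i\phi_2}{m_2+\nu-1}
=\frac{\phi_2\,\partial_i\phi_1}{m_1+\nu-1}.$$
Multiplying by $z_i$ and summing, we get $m_2/(m_2+\nu-1)=m_1/(m_1+\nu-1)$. As
$\nu>1$, this means $m_1=m_2$. But then $\phi_2/\phi_1$ is constant, a
contradiction.

Since $Q$ commutes with complex conjugation, $T_{\bar u}$ and $T_{\bar v}$ also
commute. Hence $g_1$ and $g_2$ are linearly dependent as well. If $u$ and $v$
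were independent, their span would therefore contain a nonzero analytic function
$f$ and a nonzero co-analytic function $\bar g$, both vanishing at $0$. By
bilinearity $[T_f,T_{\bar g}]=0$, which contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Use the notation of Lemma \ref{form}. The assumption $(d,\alpha)\neq(1,0)$ means
that $\nu\neq2$. So Proposition \ref{key} applies with $r=2$, and $\Lap F=0$.

If $d=1$, polarization gives
$f_2'(z)\overline{g_1'(w)}=f_1'(z)\overline{g_2'(w)}$ for all $z,w$. Unless
$u,v$ are both analytic or both co-analytic, it follows that all the vectors
$(f_1'(z),f_2'(z))$ and $(\overline{g_1'(w)},\overline{g_2'(w)})$ lie on one
complex line through $0$. A nontrivial linear combination of $u$ and $v$ is then
constant.

If $d\geqslant2$, then $u$ and $v$ are bounded, so $f_j$ and $g_j$ belong to the
unweighted Bergman space. The equation $\Lap F=0$ does not involve $\alpha$.
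Hence Lemma \ref{casimir}(b) gives $\ft_F=\fw_F$ for the forms defined with
$\alpha=0$. The computation in Lemma \ref{form}, with $P$ in place of $Q$,
identifies $\ft_F-\fw_F$ with the form of the commutator of the Toeplitz
operators with symbols $u$ and $v$ on the unweighted analytic Bergman space.
These operators therefore commute, and the theorem of Zheng \cite{Zh} recalled
in Section \ref{S1} gives \eqref{BH}.
\end{proof}

\begin{remark}
Rotation invariance of the measure is not enough for Theorem \ref{thm:main}. For
the Gaussian measure $\pi^{-1}e^{-|z|^2}dV$ on $\mathbb C$, one has
$Q(e^{sz+t\bar z})=e^{st}(e^{sz}+e^{t\bar z}-1)$. With $f=e^{az}$ and
$g=e^{bz}$, this gives
$$\fb_{f\bar g}(e^{sz},e^{tz})
=e^{s\bar b+a\bar t}\,(e^{s\bar t}-1)(e^{a\bar b}-1),$$
which vanishes identically when $a\bar b\in2\pi\mathrm i\mathbb Z$. Nontrivial
commuting pairs on the analytic Fock space were studied by Bauer, Choe and Koo
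\cite{BCK}.
\end{remark}

\end{document}
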